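\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Cp}{\mathbb C_p}
\newcommand{\bW}{\mathbb W}
\newcommand{\fw}{\mathfrak w}
\newcommand{\cO}{\mathcal O}
\newcommand{\cN}{\mathcal N}
\newcommand{\cS}{\mathcal S}
\newcommand{\cF}{\mathcal F}
\newcommand{\cP}{\mathcal P}
\newcommand{\cT}{\mathcal T}
\newcommand{\cM}{\mathcal M}
\newcommand{\cE}{\mathcal E}
\newcommand{\cU}{\mathcal U}
\newcommand{\HT}{\mathrm{HT}}
\newcommand{\qlog}{\mathrm{qlog}}
\newcommand{\can}{\mathrm{can}}
\newcommand{\lra}{\longrightarrow}

\begin{document}

\title{The radius of overconvergence of $p$-adic powers of the Gauss--Manin connection}
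\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $p$ be any prime and let $k$, $s$ be arbitrary families of $p$-adic weights. We prove that the power $\nabla^s$ of the Gauss--Manin connection acts on $p$-depleted nearly overconvergent forms of weight $k$ with no loss of radius, once the Hodge--Tate radius exceeds one plus the sum of the conductors of $s$ and $k+s$. This bound is optimal. As applications we find the range of weights and radii for which the iteration theorem of Andreatta and Iovita holds in their sheaves, and we show that it does not extend over the boundary of the weight space.
\end{abstract}

\tableofcontents

\section{Introduction}

This article is about the domain of convergence of the $p$-adic powers of the Gauss--Manin connection. F.~Andreatta and A.~Iovita introduced these operators in \cite{AI} in order to attach triple product $p$-adic $L$-functions to families of finite slope. How far they overconverge matters whenever one evaluates them at supersingular points, as in \cite{AI2} and \cite{FW}, or lets the weights approach the boundary of the weight space.

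\medskip
We first recall the main theorem of \cite{AI}. Fix a prime $p$ and an integer $N\ge5$ prime to $p$, and let $X$ be the modular curve $X_1(N)$ over $\Cp$. A weight is a continuous character $\kappa\colon\Z_p^\ast\to\Lambda^\ast$, where $\Lambda$ is a reduced affinoid $\Cp$-algebra. We write weights additively and denote by $u_\kappa\in\Lambda$ the derivative of $\kappa$ at $1$. Andreatta and Iovita construct sheaves $\bW_k$ near the ordinary locus, with a connection $\nabla\colon\bW_k\to\bW_{k+2}$. Their sections have expansions in $\Lambda[\![q,Y]\!]$, where $Y$ measures the distance to the unit root splitting. On expansions of weight $k$, the integral powers of $\nabla$ are interpolated by
\begin{equation}\label{eq:nablas}
\nabla^s(q^aY^i)=s(a)\,q^aY^i\sum_{j\ge0}j!\binom{u_s}{j}\binom{u_k+u_s-i-1}{j}\Bigl(\frac Ya\Bigr)^j\qquad(p\nmid a).
\end{equation}
By \cite[Thms.~1.1 and 4.3]{AI}, if $U(g)=0$ and $k$, $s$ are close to classical weights, then $\nabla^s(g)$ is a section of $\bW_{k+2s}$ over some smaller neighbourhood of the ordinary locus.

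The restriction on the weights has since been removed by allowing $Y$ to vary in smaller discs. This idea appears in the work of S.~Molina \cite{Mo} and A.~Kazi \cite{Kz}. A.~Graham, V.~Pilloni and J.~Rodrigues Jacinto \cite[Thm.~A]{GPR} obtain an action of all locally analytic functions on $\Z_p$ on a direct limit over neighbourhoods of the Igusa tower; see \cite{GHH} for other Shimura varieties. Explicit sufficient radii are given in \cite{AI2} under the original assumption, and by Y.~Fan and X.~Wan \cite{FW} for general weights. These arguments spread a congruence outwards from the ordinary locus, and they shrink the neighbourhood in doing so. They do not determine the true radius.

\medskip
To state our results we need three notions. Let $v$ be the valuation with $v(p)=1$ and put $c:=1/(p-1)$. All radii below are rational numbers.

\smallskip
{\it Conductors.} Let $r(\kappa)$ be the infimum of the $r>0$ such that $\kappa$ extends to an analytic character of $\Z_p^\ast(1+p^r\cO_{\Cp})$. Let $\rho(\kappa)\le r(\kappa)$ be the infimum of the $r>0$ such that the binomial series $(1+y)^{u_\kappa}$ converges for $v(y)\ge r$. Both functions are ultrametric and vanish on integral weights. A finite order character of conductor $p^m>1$ has $r=m-1$ and $\rho=0$.

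For $r>\rho(\kappa)$, the extension exists exactly when $\kappa(1+y)=(1+y)^{u_\kappa}$ for all $y\in p^{\lceil r\rceil}\Z_p$. Hence $r(\kappa)=\rho(\kappa)$ unless $r(\kappa)$ is a positive integer.

\smallskip
{\it The Hodge--Tate radius.} Let $h=h(E)$ be the truncated valuation of the Hasse invariant. Put
$$
\nu_n(h):=n+\frac{1-(p+1)p^nh}{p-1},\qquad w(h):=1+\nu_n(h)\quad\hbox{if }\ \frac1{p+1}\le p^nh<\frac p{p+1}.
$$
Then $w$ is a decreasing bijection from $(0,p/(p+1))$ to $(0,\infty)$, and we write $w\mapsto h_w$ for its inverse. For instance $h_{n+1}=1/(p^n(p+1))$. Let $X(w)\subset X$ be the affinoid $h\le h_w$.

\smallskip
{\it Nearly overconvergent forms.} For $w>r(\kappa)$ and $\nu\le w-1$ we define in \S\ref{sec:discs} a Banach module $\cN_\kappa(w,\nu)$. Its elements are the functions of weight $\kappa$ on a bundle of discs of splittings of the Hodge filtration over $X(w)$. Over the ordinary locus the disc is $v(Y)\ge\nu-c$. The modules of \cite{AI} belong to this scale:
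\begin{equation}\label{eq:compare}
{\rm H}^0\bigl(X(w),\bW_\kappa\bigr)=\cN_\kappa\bigl(w,\nu_0(h_w)\bigr).
\end{equation}
The extreme value $\nu=w-1$ arises by pulling back the discs of \cite{AI} by a power of Frobenius.

\begin{theorem}\label{thm:main}
Let $k$ and $s$ be any two weights with values in $\Lambda$, and suppose that
\begin{equation}\label{eq:hyp}
w>1+r(s)+r(k+s),\qquad \rho(s)+\rho(k+s)<\nu\le w-1.
\end{equation}
Then formula \eqref{eq:nablas} defines an isomorphism of Banach $\Lambda$-modules
$$
\nabla^s\colon\cN_k(w,\nu)^{U=0}\lra\cN_{k+2s}(w,\nu)^{U=0}.
$$
\end{theorem}

The same $w$ and $\nu$ occur on both sides, and for $\nu=w-1$ the second condition follows from the first. The first condition interpolates a classical fact \cite{AL}. Suppose a newform has level $Np^a$, and the $p$-part $\psi$ of its character has conductor $p^a$. Then its twist by a character $\chi$ of $p$-power conductor has level $N\cdot{\rm cond}(\chi)\cdot{\rm cond}(\psi\chi)$.

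Neither inequality in \eqref{eq:hyp} can be improved. Let us call a pair $(k,s)$ of $\Cp$-valued weights {\it general} if neither $u_s$ nor $u_k+u_s-1$ is a non-negative integer, and at least one of them is a negative integer or lies outside $\Z_p$.

\begin{theorem}\label{thm:sharp}
\begin{itemize}
\item[a)] Let $(k,s)$ be general, and let $g$ be any non-zero overconvergent form of weight $k$ with $U(g)=0$. If $\nabla^s(g)\in\cN_{k+2s}(w,\nu)$, then $\nu>\rho(s)+\rho(k+s)$. If moreover $r(s)=\rho(s)$ and $r(k+s)=\rho(k+s)$, then $w>1+r(s)+r(k+s)$. Every pair of non-negative rational numbers occurs as $\bigl(r(s),r(k+s)\bigr)$ for such weights.
\item[b)] Let $g$ be a newform as above, of classical weight $k_0$, and suppose that $\chi$ and $\psi\chi$ are non-trivial. Put $k=k_0+\psi$, $s=\chi$ and $w=1+r(s)+r(k+s)$. Then the twist $g\otimes\chi$, which is $\nabla^s$ of the $p$-depletion of $g$, does not extend to $X(w)$.
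\end{itemize}
\end{theorem}

Through \eqref{eq:compare} we obtain the following form of the theorem of Andreatta and Iovita.

\begin{corollary}\label{cor:AI}
The operator $\nabla^s$ is an isomorphism from ${\rm H}^0(X(w),\bW_k)^{U=0}$ to ${\rm H}^0(X(w),\bW_{k+2s})^{U=0}$ whenever
$$
w>1+r(s)+r(k+s)\qquad\hbox{and}\qquad h_w<\frac{1-(p-1)\bigl(\rho(s)+\rho(k+s)\bigr)}{p+1}.
$$
For general pairs the second inequality is necessary. In particular \cite[Assumption 4.1]{AI} can be replaced by $\rho(s)+\rho(k+s)<1/(p-1)$, and for general pairs by nothing weaker.
\end{corollary}

For example, take $p$ odd, $k=\exp(u_k\log)$ and $s=\exp(u_s\log)$, with $u_k$, $u_s$ divisible by $p$. Then any $h_w<(p-2)/(p(p+1))$ is allowed. It is observed in \cite[\S3.4]{AI} that the method used there does not reach the boundary of the weight space. We show in Corollary \ref{cor:boundary} that the statement itself fails there.

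Let us be precise about the scope of Theorem \ref{thm:sharp}. Part (a) shows that \eqref{eq:hyp} is the best bound in terms of conductors, within the scale $\cN_\kappa(w,\nu)$. Part (b) does not depend on any choice of discs. We do not determine the exact radius for the remaining individual pairs of weights. Some exceptions must occur, as the case $s=0$ shows.

\medskip
The article is organized as follows. In \S\ref{sec:forms} we define the modules $\cN_\kappa(w,\nu)$. In \S\ref{sec:flow} we bound the integral powers of $\nabla$ along the boundary of $X(w)$, using the two period maps of the Lubin--Tate tower. In \S\ref{sec:iterate} we prove Theorem \ref{thm:main}. There is an Eisenstein family $G$ of weight $1-s$ for which $\nabla^s(G)$ is again an Eisenstein family. We write every $p$-depleted form as a combination of derivatives of $G$, with coefficients pulled back by a power of Frobenius, and apply a Leibniz rule. Theorem \ref{thm:sharp} is proved in \S\ref{sec:sharp}.

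\section{Nearly overconvergent forms of a given radius.}\label{sec:forms}

In this section we define the modules $\cN_\kappa(w,\nu)$ and prove a maximum principle for them. We use the theory of the canonical subgroup as in \cite[Thm.~3.10.7]{K1} and \cite[\S3]{Bu}.

The affinoid $X(w)$ is connected, and it carries a canonical subgroup $H_n$ of order $p^n$ when $w>n-1$. Write $\pi\colon E\to E/H_1$ for the quotient and $\hat\pi$ for its dual. For $w>1$ the map $\Phi\colon X(w)\to X(w-1)$, $E\mapsto E/H_1$, is finite and flat of degree $p$, and \'etale away from the cusps. It multiplies $h$ by $p$. We normalize level structures so that $V:=\Phi^\ast$ is $q\mapsto q^p$.

\subsection{The sheaves $\fw^\kappa$.}\label{sec:omega}

Let $\HT\colon T_pE\to\omega_E$ be the Hodge--Tate map. The following lemma is well known; compare \cite{Fa}.

\begin{lemma}\label{lem:HT}
Let $E/\cO_{\Cp}$ be an elliptic curve with $h=h(E)<p/(p+1)$, and put $w=w(h)$, with $w(0)=\infty$. There is a basis $e,e'$ of $T_pE$ such that $e'$ generates $H_n$ modulo $p^n$ for all $n<w+1$, and
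$$
v\bigl(\HT(ae+be')\bigr)=ch+\min\bigl(v(a),\,v(b)+w\bigr)\qquad(a,b\in\Q_p).
$$
If $h\ge p/(p+1)$, then $v\circ\HT$ is constant on primitive vectors.
\end{lemma}

\begin{proof}
The ordinary case is clear. Suppose that a primitive vector generates modulo $p$ a subgroup of degree $d$, where $\mu_p$ has degree $1$. By the Oort--Tate classification its image under $\HT$ has valuation $pcd$, provided that this number is less than $1$. The non-canonical subgroups of order $p$ have degree $\min(h/p,1/(p+1))$. This computes $v\circ\HT$ on the non-canonical primitive vectors, and proves the last claim.

Suppose $0<w\le1$. A primitive vector $e'$ generating $H_1$ equals $\hat\pi(\epsilon)$, with $\epsilon$ primitive and non-canonical for $E/H_1$. We have $\min\bigl(h(E/H_1),p/(p+1)\bigr)=1-h$, and $\pi^\ast$ has valuation $1-h$ on differentials. Hence $\HT(e')=\pi^\ast\HT(\epsilon)$ has valuation $(1+c)(1-h)=ch+w$. The formula follows.

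For $w>1$ we use induction. Choose $e$ non-canonical. Then $\pi(e)$ is non-canonical, and it can be completed to a basis $\pi(e),\epsilon'$ as in the lemma for $E/H_1$. Take $e'=\hat\pi(\epsilon')$.
\end{proof}

For $0<r\le w$ the set
$$
\cF_r(E):=\Z_p^\ast(1+p^r\cO_{\Cp})\cdot\HT(e)\subset\omega_E
$$
is therefore independent of the non-canonical primitive vector $e$. These sets form an \'etale torsor $\cF_r$ over $X(w)$. Indeed, let $\cU\subset X(w)$ be the affinoid of good reduction, and let $\cU'\to\cU$ be the finite \'etale cover classifying non-canonical points of order $p^i$. The Hodge--Tate image of the universal point lifts to a section of $\omega_E$ over $\cU'$, which lies in $\cF_r$ for $i$ large. Near the cusps one uses the Igusa tower.

For $r(\kappa)<r\le w$, the functions on $\cF_r$ with $f(E,\lambda\omega)=\kappa(\lambda)^{-1}f(E,\omega)$ form an invertible sheaf $\fw^\kappa$ on $X(w)\times{\rm Sp}\,\Lambda$, independent of $r$. This is the sheaf of \cite{AIS} and \cite{Pi}. Measuring its radius by the Hodge--Tate period is as in \cite{CHJ} and \cite{Ho}.

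The map $\hat\pi^\ast$ identifies $\cF_r$ with $\Phi^\ast\cF_r$. So for $w>r(\kappa)$ the operator $U=p^{-1}{\rm Tr}_\Phi$ takes sections over $X(w+1)$ to sections over $X(w)$.

\subsection{Discs of splittings.}\label{sec:discs}

Let ${\rm H}_E$ be the first de Rham cohomology, with its canonical extension at the cusps. Let $\cT$ be the threefold of triples $(E,\omega,\eta)$, where $\omega$ is a basis of $\omega_E$ and $\eta\in{\rm H}_E$ satisfies $\langle\omega,\eta\rangle=1$. Given $\omega$, a choice of $\eta$ amounts to a splitting $L$ of the Hodge filtration.

We say that two splittings are {\it congruent at level $\nu$} if, for $\omega\in\cF_r(E)$, their vectors differ by $b\omega$ with $v(b)\ge\nu-c$. For example, any two integral splittings are congruent at level $c-2ch\ge\nu_0(h)$. Frobenius lifts to
$$
\Phi(E,\omega,\eta)=(E/H_1,\ \hat\pi^\ast\omega,\ p^{-1}\hat\pi^\ast\eta),
$$
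and it lowers levels by $1$.

The group ${\rm H}^1(X_1(N)_{\Z_p},\omega_E^j)$ vanishes for $j\ge2$. Hence there is a global integral splitting $L_0$. There is also a modular form $A$ of weight $2(p-1)$ which lifts the square of the Hasse invariant and satisfies $v(A)=2h$ when $h<1$. (For $p=2$, lift the square modulo $4$.) Let $L_n$ be the pull-back of $L_0$ by $\Phi^n$.

\begin{definition}
Let $n<w\le n+1$ and $\nu\le w-1$. We denote by $\cS(w,\nu)$ the disc bundle over $X(w)$ of the splittings congruent to $L_n$ at level $\nu$. For $w>r(\kappa)$ we put
$$
\cN_\kappa(w,\nu):={\rm H}^0\bigl(\cS(w,\nu)\times{\rm Sp}\,\Lambda,\ \fw^\kappa\bigr).
$$
\end{definition}

The space $\cS(w,\nu)$ is affinoid, because it is defined by bounding the function $(L-L_n)^{p-1}/A$. It does not depend on $L_0$. For $w>1$ it is the inverse image of $\cS(w-1,\nu-1)$ under $\Phi$.

\begin{lemma}\label{lem:nested}
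We have $\cS(w',\nu')\subset\cS(w,\nu)$ if $w'\ge w$ and $\nu'\ge\nu$. The space $\cS(w,\nu)$ contains the unit root splitting over the ordinary locus. It contains $L_0$ if $\nu\le\nu_0(h_w)$.
\end{lemma}

\begin{proof}
Suppose $h<1/(p+1)$. The map $\pi^\ast$ is integral on de Rham cohomology, and it has valuation $h$ on ${\rm H}_E/\omega_E$. Thus $L_1-L_0$ has valuation at least $-h$ in $\omega_E^2$. In other words, $L_0$ and $L_1$ are congruent at level $c-h-2ch=\nu_0(h)$.

Pulling back, $L_i$ and $L_{i+1}$ are congruent at level $\nu_i(h)$ whenever $w(h)>i+1$. In that range $\nu_i(h)\le\nu_{i+1}(h)$. Moreover $\nu_n(h)\ge w-1$ on $X(w)$, and over the ordinary locus $L_i$ tends to the unit root splitting. All three claims follow.
\end{proof}

The elements of $\cN_\kappa(w,\nu)$ are functions on the open subspace
$$
\cP_r(w,\nu):=\cF_r\times_{X(w)}\cS(w,\nu)\subset\cT.
$$
The Gauss--Manin connection gives a vector field $\nabla$ on $\cT$, logarithmic at the cusps. Along it the derivative of $\omega$ is $\eta$, and the derivative of $\eta$ is $0$. It maps $\cN_\kappa(w,\nu)$ to $\cN_{\kappa+2}(w,\nu)$, and $\nabla\circ V=pV\circ\nabla$.

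A form $F$ is determined by its expansion
$$
F(q,Y):=F\bigl({\rm Tate}(q),\ \omega_\can,\ \eta_\can-Y\omega_\can\bigr).
$$
The coefficient of each $Y^i$ is a $p$-adic modular form in the sense of Katz. In weight $\kappa$ we have $\nabla(q^aY^i)=q^aY^i\bigl(a+(u_\kappa-i)Y\bigr)$, as in \cite{AI}. The condition $U(F)=0$ means that only exponents $a$ prime to $p$ occur. For $w>1+r(\kappa)$, the $p$-depletion $1-VU$ is a projector of $\cN_\kappa(w,\nu)$ onto such forms.

\subsection{The maximum principle.}

For a $\Lambda$-valued function $F$ on $\cP_r(w,\nu)$ and $0\le h\le h_w$, let $|F|_h$ be the supremum of $|F|$ over the points with $h(E)=h$. For $h>0$ these points lie over finitely many circles, one in each supersingular disc.

\begin{lemma}\label{lem:max}
\begin{itemize}
\item[i.] For $h>0$, the number $|F|_h$ does not change if finitely many residue discs of these circles are omitted.
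\item[ii.] We have $|F|_h\le|F|_0^{1-h/h_w}\,|F|_{h_w}^{h/h_w}$.
\item[iii.] If $F\in\cN_\kappa(w,\nu)$, then $|F|_h\le|F|_{h_w}$.
\end{itemize}
\end{lemma}

\begin{proof}
We may assume $\Lambda=\Cp$. Omitting the residue discs of the cusps does not change $|F|_0$. Over the cover $\cU'$ of \S\ref{sec:omega}, the space $\cP_r(w,\nu)$ is a finite union of products of $\cU'$ with a bidisc. Taking Taylor coefficients reduces (i) and (ii) to functions $f$ on $\cU'$.

The maximum of $|f|$ on a fibre of $\cU'\to\cU$ is $\max|a_i|^{1/i}$, where the $a_i$ are the coefficients of the characteristic polynomial of $f$. So we may take $f$ to be a function on $\cU$, and then (i) is clear. The Shilov boundary of $\cU$ lies over $h=0$ and $h=h_w$, and the unit $J=A^6/\Delta^{p-1}$ has valuation $12h$. Applying the maximum principle to the functions $f^aJ^b$ gives (ii).

For (iii), write $F=\sum f_j(L-L_n)^j$ with $f_j$ a section of $\fw^{\kappa-2j}$. This reduces us to a section $f$ of $\fw^\kappa$. By (ii) it suffices to show that $|f|_0\le|f|_{h_{w'}}$ for some $w'>w$. Part (ii), applied to the function $A-1$ on $\cF_r$, shows that $A-1$ is topologically nilpotent over $X(w')$. For $a$ large, therefore,
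$$
f^{2(p-1)p^a}\exp(-p^au_\kappa\log A)
$$
is a function on $X(w')$, of absolute value $|f|^{2(p-1)p^a}$. Its maximum is attained on the circles $h=h_{w'}$.
\end{proof}

Thus $\|F\|:=|F|_{h_w}$ is the supremum norm of $\cN_\kappa(w,\nu)$. We use the same notation for forms with poles at the cusps.

We can now prove \eqref{eq:compare}. The sheaf $\bW_\kappa$ is built from the lattice $\delta\omega_E+\delta^p{\rm H}_E$, where $v(\delta)=ch$. By its local description \cite[\S3.3]{AI}, its sections are the series $\sum f_j(L-L_0)^j$ which converge uniformly on the discs of level $\nu_0(h(E))$ around $L_0$. We use this description for all $w>r(\kappa)$. The convergence condition reads
$$
\sup_{h\le h_w}|f_j|_h\,p^{j(p+1)ch}\lra0.
$$
By Lemma \ref{lem:max}(iii) the supremum is attained at $h=h_w$. Together with Lemma \ref{lem:nested}, this gives \eqref{eq:compare}.

\section{The Gauss--Manin connection on supersingular circles.}\label{sec:flow}

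The aim of this section is the following estimate.

\begin{theorem}\label{thm:bound}
Let $w>r(\kappa)$ and $\nu\le w-1$, and put
$$
\sigma:=\max\bigl(0,\ 1+r(\kappa)-w,\ \rho(\kappa)-\nu\bigr).
$$
Let $F$ be a form of weight $\kappa$ on $\cS(w,\nu)$, with poles allowed at the cusps. Then $\|\nabla^jF\|\le pj\cdot p^{j\sigma}\|F\|$ for all $j\ge1$.
\end{theorem}

We deduce it from a statement about integral curves, whose proof is given in \S\ref{sec:proofcurves}.

\begin{proposition}\label{prop:curves}
Let $0<r\le w$. Let $\xi\in\cP_r(w,w-1)$ lie over the circles $h=h_w$, outside a certain finite set of residue discs. Then the integral curve $\tau\mapsto(E_\tau,\omega_\tau,\eta_\tau)$ of $\nabla$ through $\xi$ converges for
$$
v(\tau)>c+\max(0,\,1+r-w).
$$
It stays in $\cP_r(w,w-1)$, over the circles $h=h_w$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:bound}]
Take $r$ slightly larger than $r(\kappa)$. By Lemma \ref{lem:max}(i) it suffices to bound $\nabla^jF$ at the points $\xi'=(E,\omega,\eta+b\omega)$, where $(E,\omega,\eta)$ is as in Proposition \ref{prop:curves} and $v(b)\ge\nu-c$.

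Put $\mu=1+b\tau$ and $\tau'=\tau/\mu$. In a horizontal trivialization of ${\rm H}_E$ we have $\omega_\tau=\omega+\tau\eta$ and $\eta_\tau=\eta$. Since $\omega+\tau(\eta+b\omega)=\mu\,\omega_{\tau'}$, Taylor's formula gives
$$
\sum_{j\ge0}(\nabla^jF)(\xi')\frac{\tau^j}{j!}=\mu^{-u_\kappa}\,F\bigl(E_{\tau'},\ \omega_{\tau'},\ \eta_{\tau'}+b\mu\,\omega_{\tau'}\bigr).
$$
Suppose that $v(\tau)>c+\max(\sigma,1+r-w)$. Then $v(b\tau)>\rho(\kappa)$, so $\mu$ and $\mu^{-u_\kappa}$ are convergent series of absolute value $1$. By the proposition, the right hand side converges and is bounded by $\|F\|$.

Apply Cauchy's inequalities and let $r$ tend to $r(\kappa)$. We obtain $\|\nabla^jF\|\le|j!|\,p^{j(c+\sigma)}\|F\|$. Finally $|j!|\,p^{jc}\le pj$.
\end{proof}

\subsection{The period maps.}

Let $\mathbb G$ be the one-dimensional formal group of height $2$ over $\overline{\mathbb F}_p$, and let $D$ be its Dieudonn\'e module tensored with $\Cp$. Let $\cM$ be the rigid space of deformations of $\mathbb G$ up to quasi-isogeny. It is a disjoint union of open discs. By the Serre--Tate theorem, each of them can be identified with any supersingular disc of $X$. We use the following facts.

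\smallskip
(A) On $\cM$ the bundle with connection ${\rm H}_E$ is the constant bundle $D\otimes\cO_\cM$. The period map $\cM\to\mathbb P(D)$, given by the line $\omega_E$, is an \'etale covering: locally on the Berkovich projective line it is a disjoint union of finite \'etale maps. Its fibre through $E$ is the set of lattices in $V_pE=T_pE\otimes\Q_p$. See \cite{GH} and \cite[\S7]{dJ}.

\smallskip
(B) The universal cover $\widetilde{\mathbb G}$ is a $\Q_p$-vector space object. Its points are the topologically nilpotent elements $y$ equipped with compatible $p$-power roots, and its origin is $y=0$. The Tate module of every deformation maps to $\widetilde{\mathbb G}$. There is a homomorphism $\qlog\colon\widetilde{\mathbb G}\to D\otimes\mathbb G_a$ which restricts on each Tate module to $\HT$, up to a sign that we absorb. In a suitable basis $d_0,d_1$ of $D$ it is $Q_0d_0+Q_1d_1$, where
$$
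Q_0(y)=\sum_{i\in\Z}p^{-i}y^{p^{2i}},\qquad Q_1(y)=\sum_{i\in\Z}p^{-i}y^{p^{2i+1}}.
$$
See \cite[\S\S3, 6]{SW} and \cite[\S2]{BW}.

\smallskip
What matters for us is that $Q_0$ and $Q_1$ have no monomial in common.

\subsection{The proof of Proposition \ref{prop:curves}.}\label{sec:proofcurves}

Fix one supersingular disc and identify it with a component of $\cM$. We write $\omega_i$, $\eta_i$ for the coordinates of $\omega$, $\eta$ in the basis $d_0,d_1$.

\medskip\noindent
{\it Step 1: the discs of splittings in coordinates.} We claim that for $E$ on the circle $h=h_w$, outside finitely many residue discs, and for $\omega\in\cF_r(E)$,
\begin{equation}\label{eq:star}
(E,\omega,\eta)\in\cP_r(w,w-1)\iff v(\eta_i/\omega_i)\ge w-1-c\quad\hbox{for }i=0,1.
\end{equation}

Let $n<w\le n+1$, and rigidify $E'=E/H_n$ through the isogeny $E\to E'$. Then $E'$ lies on the circle $v(x)=h':=p^nh_w$ of a component of $\cM$, where $x$ is a coordinate lifting the Hasse invariant. As vectors of $D$, the map $\Phi^n$ keeps $\omega$ and replaces $\eta$ by $\eta'=p^{-n}\eta$.

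Let $\phi_0d_0+\phi_1d_1$ generate the integral differentials on that component. Neither $\phi_i(x)$ vanishes identically, since the period map is \'etale. Discard the finitely many residue discs of the circle which contain a zero of $\phi_0\phi_1$, together with their inverse images under $\Phi^n$. On the other residue discs we have $v(\phi_i'/\phi_i)\ge-h'$.

By the Kodaira--Spencer isomorphism, $\phi_0'd_0+\phi_1'd_1$ generates an integral splitting. At $E'$ the differential $\omega$ has valuation $ch'$. So the vector $\eta'$ of this splitting satisfies
$$
v(\eta_i'/\omega_i)\ge-h'-2ch'=w-n-1-c.
$$
Hence both sides of \eqref{eq:star} hold for $\eta=p^n\eta'$. Both hold for $\eta+b\omega$ exactly when $v(b)\ge w-1-c$. This proves the claim.

\medskip\noindent
{\it Step 2: a Schwarz lemma for Hodge--Tate periods.} Fix $\xi=(E,\omega,\eta)$ satisfying \eqref{eq:star}, and a rational number $t>c+\max(0,1+r-w)$. Put
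$$
\varepsilon:=t+w-1-c>\max(w-1,\,r)>0.
$$
Embed the closed disc $B=\{v(\tau)\ge t\}$ in $\mathbb P(D)$ by $\tau\mapsto[\omega+\tau\eta]$. Let $B_0$ be the connected component of its inverse image in $\cM$ which contains $E$.

Let $E_1$ be a point of $B_0$, lying over $\tau_1$. We claim that there is an isomorphism $\gamma\colon T_pE\to T_pE_1$ such that
\begin{equation}\label{eq:schwarz}
\frac{\HT(\gamma a)}{\omega+\tau_1\eta}\in\frac{\HT(a)}{\omega}\,\bigl(1+p^\varepsilon\cO_{\Cp}\bigr)\qquad\hbox{for all }a\in T_pE.
\end{equation}

Choose a connected affinoid in $B_0$ containing $E$ and $E_1$. In the tower of its covers of level $p^i$, choose a compatible system of connected components. The inverse limit $Z$ of their Berkovich spaces is compact and connected. It contains points $z_0$ over $E$ and $z_1$ over $E_1$. The Tate module is constant over $Z$, and this defines $\gamma$.

Each $a\in T_pE$ now gives a point $\tilde a$ of $\widetilde{\mathbb G}$ over $Z$. We have $\qlog(\tilde a)=\lambda\cdot(\omega+\tau\eta)$ for a function $\lambda$ on $Z$. Put $\lambda_0=\lambda(z_0)$. Let $y$ be the coordinate of $\tilde a-\tilde a(z_0)$, the difference being taken in $\widetilde{\mathbb G}$. Write $\qlog=\alpha\,\omega+\beta\,\eta$. Then on $Z$ we have
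$$
\alpha(y)=\lambda-\lambda_0,\qquad\beta(y)=\tau\lambda.
$$

Up to a common constant, $\alpha=\eta_1Q_0-\eta_0Q_1$ and $\beta=\omega_0Q_1-\omega_1Q_0$. Since $Q_0$ and $Q_1$ share no monomial, \eqref{eq:star} shows that the Gauss norms of any radius $R<1$ satisfy
$$
|\alpha|_R\le p^{-(w-1-c)}|\beta|_R.
$$
Take $R=\max_Z|y|$. If $R=0$ there is nothing to prove. Otherwise the image of $Z$ under $y$ is a connected subset of the Berkovich disc of radius $R$, containing both $0$ and a point with $|y|=R$. It therefore contains the Gauss point of this disc.

Let $\zeta\in Z$ lie over that Gauss point. At $\zeta$, every series in the $p$-power roots of $y$ has absolute value equal to its Gauss norm. Consequently
$$
\max_Z|\lambda-\lambda_0|\le|\alpha|_R\le p^{-(w-1-c)}\,|\tau\lambda|(\zeta)\le p^{-\varepsilon}\max_Z|\lambda|.
$$
As $\varepsilon>0$, this forces $\max_Z|\lambda|=|\lambda_0|$. Evaluating at $z_1$ gives \eqref{eq:schwarz}.

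\medskip\noindent
{\it Step 3: the covering $B_0\to B$ is trivial.} Suppose $\tau_1=0$. Then $E_1$ corresponds to the lattice $\gamma(T_pE)\subset V_pE$. With $e,e'$ as in Lemma \ref{lem:HT}, write $\gamma e=ae+be'$ and $\gamma e'=a'e+b'e'$. That lemma and \eqref{eq:schwarz} give
$$
v(a-1)\ge\varepsilon,\qquad v(b'-1)\ge\varepsilon,\qquad v(a')\ge\varepsilon+w,\qquad v(b)\ge\varepsilon-w>-1.
$$
Since $b\in\Q_p$, the last inequality means that $b\in\Z_p$. So $\gamma(T_pE)=T_pE$, that is, $E_1=E$. The \'etale covering $B_0\to B$ thus has a fibre consisting of one point, and it is an isomorphism.

Let $\tau\mapsto E_\tau$ be its inverse. Then $(E_\tau,\omega+\tau\eta,\eta)$ is the integral curve through $\xi$. By Lemma \ref{lem:HT}, the Hodge--Tate radius is the difference between the largest and the smallest value of $v\circ\HT$ on primitive vectors. So \eqref{eq:schwarz} gives $h(E_\tau)=h_w$. Since $\varepsilon>r$, it also gives $\omega+\tau\eta\in\cF_r(E_\tau)$.

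Finally, the function $x(E_\tau/H_n)$ has constant absolute value on the disc $B$, so it stays in one residue disc of its circle. Hence \eqref{eq:star} applies at $E_\tau$. Its right hand side holds there, because $v(\omega_i+\tau\eta_i)=v(\omega_i)$. This proves the proposition.\qed

\section{$p$-Adic powers of the connection.}\label{sec:iterate}

In this section we prove Theorem \ref{thm:main}. We need three preliminary results: a Leibniz rule, a bound for the negative powers of $\nabla$, and a set of generators for the $p$-depleted forms.

\subsection{Identities on $q$-expansions.}

Formula \eqref{eq:nablas} defines $\nabla^s$ on all $p$-depleted series in $\Lambda(\!(q)\!)[\![Y]\!]$ of a given weight. We have $\nabla^s\nabla^{s'}=\nabla^{s+s'}$. Indeed, on a monomial this amounts to polynomial identities in $u_k,u_s,u_{s'}$, and these hold when $s$ and $s'$ are positive integers.

\begin{lemma}\label{lem:leibniz}
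Let $F$ and $F'$ be such series, of weights $\kappa$ and $\kappa'$, except that $F'$ involves only powers of $q^{p^m}$ for some integer $m>r(s)$. Then, coefficient by coefficient,
$$
\nabla^s(FF')=\sum_{j\ge0}\binom{u_s}j\nabla^{s-j}(F)\,\nabla^j(F').
$$
\end{lemma}

\begin{proof}
We may take $F=q^aY^i$ and $F'=q^bY^{i'}$, with $p\nmid a$ and $p^m\mid b$. Then $s(a+b)=s(a)(1+b/a)^{u_s}$. The coefficient of $q^bY^{i'+l}$ in $\nabla^jF'$ is $b^{j-l}$ times an integral polynomial of degree at most $l$ in $u_{\kappa'}$.

Divide both sides by $s(a)q^{a+b}$. They become formal power series in $b$ and $Y$, whose coefficients are polynomials in $u_s,u_\kappa,u_{\kappa'}$. These agree when $u_s$ is a positive integer, by the usual Leibniz rule, so they agree identically. For each power of $Y$ the series in $b$ converge, because $v(b)\ge m>\rho(s)$.
\end{proof}

\subsection{Negative powers of $\nabla$.}

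The next lemma interpolates between the ordinary locus and the boundary, as in \cite[\S4]{AI} and \cite{GPR}. Theorem \ref{thm:bound} makes the loss of radius arbitrarily small.

\begin{lemma}\label{lem:negative}
Let $w>w_0>1+r(\kappa)$ and $\rho(\kappa)<\nu\le w-1$. Let $G$ be a section of $\fw^\kappa$ over $X(w_0)$ with $U(G)=0$. Then $\nabla^jG\in\cN_{\kappa+2j}(w,\nu)$ for all $j\in\Z$, and the norms $\|\nabla^jG\|$ are bounded independently of $j$.
\end{lemma}

\begin{proof}
Choose $r(\kappa)<r\le w_0$ and $\rho(\kappa)<\nu'\le\min(\nu,w_0-1)$. Normalize $G$ to have norm at most $1$ on $X(w_0)$. On $\cP_r(w_0,\nu')$ consider the functions
$$
G_i:=\nabla(\nabla-1)\cdots(\nabla-i+1)G.
$$
Theorem \ref{thm:bound} applies with $\sigma=0$, and gives $|G_i|_{h_{w_0}}\le pi$ for $i\ge1$.

By the $q$-expansion principle, $|G_i|_0$ can be computed at the points
$$
\bigl({\rm Tate}(q),\ \lambda^{-1}\omega_\can,\ \lambda(\eta_\can-Y\omega_\can)\bigr),\qquad\lambda\in\Z_p^\ast(1+p^r\cO_{\Cp}),\quad v(Y)\ge\nu'-c.
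$$
Put $\mu=1-\lambda^2Y\log t$. At such a point, Taylor's formula with $\tau=\log t$ reads
$$
\sum_{i\ge0}G_i\,\frac{(t-1)^i}{i!}=\kappa(\lambda)\,\mu^{-u_\kappa}\,G\bigl(q\,t^{\lambda^2/\mu}\bigr).
$$

Let $\delta>0$ be small and $v(t-1)\ge c-\delta$. Then $v(\log t)\ge c-p\delta$, and so $v(\mu-1)\ge\nu'-p\delta>\rho(\kappa)+p\delta$. Moreover $\lambda^2/\mu$ is the sum of an element of $\Z_p$ and a function of valuation greater than $p\delta$. Therefore $\mu^{-u_\kappa}$ and $t^{\lambda^2/\mu}$ converge on this disc and have absolute value $1$. Cauchy's inequalities give
$$
|G_i|_0\le|i!|\,p^{i(c-\delta)}\le pi\cdot p^{-i\delta}.
$$
By Lemma \ref{lem:max}(ii), the $G_i$ tend to $0$ uniformly on $\cP_r(w,\nu)$.

For $M\ge0$ we have $\nabla^MG=\sum_iS(M,i)G_i$, where
$$
S(M,i)=\frac1{i!}\sum_{l=0}^i(-1)^{i-l}\binom il\,l^M\in\Z
$$
are the Stirling numbers. Let $M=j+(p-1)p^a$ with $a\to\infty$. Each $S(M,i)$ converges in $\Z_p$. So $\nabla^MG$ converges on $\cP_r(w,\nu)$, to a function whose norm is at most the largest of the norms of the $G_i$. The limit has weight $\kappa+2j$. As $G$ is $p$-depleted, \eqref{eq:nablas} shows that its expansion is $\nabla^jG$.
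\end{proof}

\subsection{An Eisenstein family generating the $p$-depleted forms.}\label{sec:eis}

Suppose that ${\rm Sp}\,\Lambda$ is connected and that $N$ is divisible by a prime $\ell\ge5$. Choose a non-trivial character $\vartheta$ modulo $\ell$ with $\vartheta(-1)=-s(-1)$. Put
$$
G:=\sum_{p\nmid n}\Bigl(\sum_{d\mid n}\vartheta(d)s(d)^{-1}\Bigr)q^n,\qquad
G':=\sum_{p\nmid n}\Bigl(\sum_{d\mid n}\vartheta(d)s(n/d)\Bigr)q^n.
$$
These are the $p$-depletions of ordinary Eisenstein families of weights $1-s$ and $1+s$, with $U$-eigenvalues $1$ and $\vartheta(p)$. The families have no poles, because $\vartheta$ is non-trivial.

Ordinary families are overconvergent \cite[\S6]{Pi}. Applying $U$ repeatedly extends them to $X(w_0)$ for every $w_0>r(s)$. Hence $G$ and $G'$ are defined over $X(w_0)$ for every $w_0>1+r(s)$.

In weight $1-s$ and for $i=0$, only the term $j=0$ of \eqref{eq:nablas} survives. Therefore
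\begin{equation}\label{eq:seed}
\nabla^s(G)=G'.
\end{equation}
This is the symmetry of Katz's Eisenstein measure \cite{K2}.

\begin{proposition}\label{prop:generate}
Let $m>r(s)$ be an integer with $w-m>r(k+s)$, and suppose that $w>1+r(s)$. Then every $g\in\cN_k(w,\nu)^{U=0}$ is a finite sum
$$
g=\sum_{i\ge0}\nabla^i(G)\cdot V^m(f_i),
$$
where $f_i$ is a form of weight $k+s-1-2i$ on $\cS(w-m,\nu-m)$, with poles at most at the cusps.
\end{proposition}

\begin{proof}
Write $\cS'=\cS(w-m,\nu-m)$. Let $\cE$ be the image of the projector $1-VU$ on $\Phi^m_\ast\fw^{1-s}$. It is a vector bundle of rank $d=p^m-p^{m-1}$ on $\cS'\times{\rm Sp}\,\Lambda$. The forms $\nabla^iG$ define maps $\omega_E^{-2i}\to\cE$. We claim that these are jointly surjective away from the cusps. By Nakayama's lemma we may take $\Lambda=\Cp$.

We first show that they are generically surjective. Write $G=\sum G_{(a)}$, where $a$ runs through the integers $0<a<p^m$ prime to $p$, and $G_{(a)}$ collects the exponents congruent to $a$ modulo $p^m$. The coefficient of $G$ at a prime $n\ne p$ is $1+\vartheta(n)s(n)^{-1}$. By Dirichlet's theorem we can choose $n$ as close to $a$ in $\Z_p$ as we like, with $\vartheta(n)$ equal to a fixed value different from $-s(a)$. So every $G_{(a)}$ is non-zero.

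Along the Tate curve with $Y=0$, the bundle $\cE$ has the basis $q^a$ over $\Cp[\![q^{p^m}]\!]$. The determinant of $G,\nabla G,\ldots,\nabla^{d-1}G$ in this basis is a power of $q$ times the Wronskian of the $G_{(a)}$ with respect to $q\frac d{dq}$. This Wronskian is non-zero, because the $G_{(a)}$ have distinct orders of vanishing.

Now pull back to the connected smooth threefold $\cT'\subset\cT$ lying over the complement of the cusps in $\cS'$. Its tangent bundle is freely generated by three vector fields: $\nabla$, the field $\partial$ which translates $\eta$ by $-\omega$, and the field which scales $\omega$. They act compatibly on forms with weights in $1-s+\Z$. As $\Phi^m$ is \'etale there, this gives a connection on the pull-back of $\cE$.

On expansions $\partial=\partial/\partial Y$, so that $\partial\nabla^iG=i(i-u_s)\nabla^{i-1}G$. Hence the subsheaf generated by the $\nabla^iG$ is stable under the connection. The quotient is a coherent sheaf with a connection, so it is locally free. It is generically zero, hence zero. This proves the claim.

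Since $\cS'\times{\rm Sp}\,\Lambda$ is affinoid, the cokernel of our maps is annihilated by a power of $\Delta$. We have $\fw^k=\fw^{1-s}\otimes\Phi^{m\ast}\fw^{k+s-1}$. By the projection formula, $g$ is therefore a section of $\cE\otimes\fw^{k+s-1}$. Multiplying by that power of $\Delta$ and taking global sections gives the result.
\end{proof}

\subsection{The proof of Theorem \ref{thm:main}.}

Let $g\in\cN_k(w,\nu)^{U=0}$. For every continuous function $\phi$ on $\Z_p$, the operator $\sum a_nq^n\mapsto\sum\phi(n)a_nq^n$ preserves the $p$-adic modular forms which are holomorphic at the cusps; see \cite{K2} or \cite[\S2.1]{GPR}. By \eqref{eq:nablas}, the coefficient of each power of $Y$ in $\nabla^s(g)$ is therefore a holomorphic $p$-adic form of level $N$.

It is thus enough to realize $\nabla^s(g)$ on $\cS(w,\nu)$ in some larger tame level, with poles allowed at the cusps. The poles are then automatically absent, and the normalized trace to level $N$ has the same expansion. So we may assume that we are in the setting of \S\ref{sec:eis}.

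Put $m=\lfloor r(s)\rfloor+1$. Then $m>r(s)$, and $w-m\ge w-1-r(s)>r(k+s)$. Write $g$ as in Proposition \ref{prop:generate}. By Lemma \ref{lem:leibniz} and \eqref{eq:seed} we have, on expansions,
\begin{equation}\label{eq:series}
\nabla^s(g)=\sum_i\sum_{j\ge0}\binom{u_s}j\,p^{mj}\;\nabla^{i-j}(G')\cdot V^m\bigl(\nabla^jf_i\bigr).
\end{equation}
The operator $\nabla$ does not increase the order of a pole at a cusp. So all the terms lie in $V^m(\Delta)^{-a}\,\cN_{k+2s+12a}(w,\nu)$ for a fixed $a$, and this module is complete for $\|\cdot\|$.

We estimate the three factors. By Lemma \ref{lem:negative} the norms $\|\nabla^{i-j}G'\|$ are bounded. By the definition of $\rho$, we have $\bigl|\binom{u_s}j\bigr|\le p^{j\rho(s)+o(j)}$. By Theorem \ref{thm:bound}, applied on $\cS(w-m,\nu-m)$, we have $\|\nabla^jf_i\|\le p^{j\sigma+o(j)}$, where
$$
m-\sigma=\min\bigl(m,\ \ w-1-r(k+s),\ \ \nu-\rho(k+s)\bigr).
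$$
The $j$-th term of \eqref{eq:series} thus has norm at most $p^{-j(m-\sigma-\rho(s))+o(j)}$. By the choice of $m$ and by \eqref{eq:hyp}, each of the three numbers in the minimum is larger than $\rho(s)$. Hence \eqref{eq:series} converges, and $\nabla^s(g)\in\cN_{k+2s}(w,\nu)^{U=0}$.

The coefficients of the expansion are continuous and separate points. So $\nabla^s$ is continuous, by the closed graph theorem. The conditions \eqref{eq:hyp} are the same for $(k,s)$ and for $(k+2s,-s)$. Hence $\nabla^{-s}$ is a continuous inverse.\qed

\section{Optimality of the radius.}\label{sec:sharp}

In this section we prove Theorem \ref{thm:sharp} and apply it at the boundary of the weight space.

\subsection{General weights.}

Choose a non-zero coefficient $a_n$ of $g$, so that $p\nmid n$. The coefficient of $q^n$ in $\nabla^s(g)$ is
$$
a_ns(n)\sum_{j\ge0}j!\binom{u_s}j\binom{u_k+u_s-1}j\Bigl(\frac Yn\Bigr)^j.
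$$
If $\nabla^s(g)\in\cN_{k+2s}(w,\nu)$, this series converges for $v(Y)=\nu-c$, by Lemma \ref{lem:nested}. We examine its terms with $j=p^i$, for which $v(j!)=cj-c$.

Suppose $u_\kappa\notin\Z_p$. Then $y\mapsto v(u_\kappa-y)$ is locally constant on $\Z_p$. It follows that
\begin{equation}\label{eq:rho}
\rho(\kappa)=c-\int_{\Z_p}v(u_\kappa-y)\,dy,
\end{equation}
and that $v\binom{u_\kappa}j=c-j\rho(\kappa)$ for $j=p^i$ large.

Suppose $u_\kappa\in\Z_p$. Then $\rho(\kappa)=0$, and $\binom{u_\kappa}{p^i}$ is a unit whenever the $i$-th digit of $u_\kappa$ is non-zero. This happens for infinitely many $i$ if $u_\kappa$ is not a non-negative integer, and for all large $i$ if it is a negative integer.

So for a general pair, infinitely many terms of the series have valuation
$$
j\bigl(\nu-\rho(s)-\rho(k+s)\bigr)+O(1).
$$
Convergence forces $\nu>\rho(s)+\rho(k+s)$. The claim about $w$ follows, since $\nu\le w-1$.

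Finally, \eqref{eq:rho} takes every positive rational value as $u_\kappa$ runs through $\Cp\setminus\Z_p$. Given such a $u$, with corresponding value $\rho$, extend the character $(1+y)^u$ from $1+p^{\lfloor\rho\rfloor+1}\Z_p$ to $\Z_p^\ast$. This gives a weight with $r(\kappa)=\rho(\kappa)=\rho$. For the value $0$ take $\kappa=-1$. Choosing $s$ and $k+s$ in this way completes the proof of Theorem \ref{thm:sharp}(a).\qed

\subsection{Twists of newforms.}

We need the fact that the canonical subgroup does not extend beyond its usual domain. We include a proof.

\begin{lemma}\label{lem:noextend}
Let $w\ge1$ be an integer. No cyclic subgroup of order $p^{w+1}$ of the universal elliptic curve over $X(w)$, away from the cusps, equals $H_{w+1}$ over the ordinary locus.
\end{lemma}

\begin{proof}
Suppose $H'$ is such a subgroup. By connectedness it contains $H_w$, and it equals $H_{w+1}$ wherever $h<h_w$. Let $\mathcal A$ be a closed supersingular annulus $h_{w+1}\le h\le h_w$. For $E\in\mathcal A$, choose a basis $e,e'$ of $T_pE$ with $e'$ generating $H'$ modulo $p^{w+1}$. Let $\bar z(E)\in\overline{\mathbb F}_p$ be the residue of
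$$
\bigl(p^{-w}\,\HT(e')/\HT(e)\bigr)^{p-1}.
$$
By Lemma \ref{lem:HT} it does not depend on the basis, it is $0$ when $h<h_w$, and it is neither $0$ nor $1$ when $h=h_w$.

As in \S\ref{sec:omega}, $\bar z$ is the residue of an analytic function $z$ on a finite \'etale cover of $\mathcal A$, say of degree $d$. The norm of $1-z$ has absolute value $1$ on the whole annulus. So its residue $(1-\bar z)^d$ is constant, and $\bar z$ takes only finitely many values.

On the circle $h=h_w$, the norm of $z$ then has a constant non-zero residue. So the constant term of its Laurent series is a unit. This is impossible, because that norm has absolute value less than $1$ on the other circles.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}(b)]
By \cite{AL}, the form $f=g\otimes\chi$ is new of level $Np^{w+1}$. The $p$-part of its character has conductor dividing $p^w$. Let $X'\to X''$ be the degree $p$ map between the modular curves of levels $\Gamma_1(N)\cap\Gamma_0(p^{w+1})$ and $\Gamma_1(N)\cap\Gamma_0(p^w)$. Then $f$ is a section over $X'$ of a line bundle pulled back from $X''$. Embed $X(w)$ in $X''$ by means of $H_w$. Over $X(w)$ this line bundle is $\fw^{k+2s}$.

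Let $\mathcal Y$ be the connected component of the inverse image of $X(w)$ in $X'$ which contains the ordinary points $(E,H_{w+1})$. By Lemma \ref{lem:noextend} it has degree greater than $1$ over $X(w)$.

Suppose that $f$ extends to $X(w)$. Then $f|_{\mathcal Y}$ is the pull-back of this extension. So the two pull-backs of $f$ agree on a non-diagonal component of $X'\times_{X''}X'$. Hence $f$ transforms by its character under a strictly larger subgroup of $\Gamma_1(N)\cap\Gamma_0(p^w)$. As the index $p$ is prime, this subgroup is the whole group. This contradicts the fact that $f$ is new.
\end{proof}

\subsection{The boundary of the weight space.}

In \cite[\S3.3]{AI} the sheaves $\bW_k$ are also defined on formal schemes $\mathfrak X_{b,[p,\infty]}$ lying over a neighbourhood of the boundary of the weight space. The fibre at a weight with parameter $T$ is the locus $h\le v(T)/p^{b+1}$.

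\begin{corollary}\label{cor:boundary}
Let $g$ be the $p$-depletion of a newform of level $N$ and weight $k$, and let $s$ be the universal weight. There is no $b$ for which $\nabla^s(g)$ is the expansion of a section of $\bW_{k+2s}$ over the analytic fibre of $\mathfrak X_{b,[p,\infty]}$.
\end{corollary}

\begin{proof}
Specialize $s$ to a character $\chi$ of conductor $p^m$, for which $v(T)\ge p^{1-m}$. The specialized expansion is $g\otimes\chi$, which does not involve $Y$. Restricting the section to $L_0$ would extend $g\otimes\chi$ to the locus $h\le p^{-m-b}$. For $m$ large this locus contains $X(2m-1)$, since $h_{2m-1}=p^{2-2m}/(p+1)$. This contradicts Theorem \ref{thm:sharp}(b).
\end{proof}

\end{document}
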